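\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\fh}{\mathfrak h}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Freezing and isotropization in the quantum\\ Bianchi IX and Taub cosmologies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze Wald's proposal for the ``problem of time'' in the diagonal
Bianchi IX model with a massless scalar field and in its Taub truncation,
keeping the exact potential. First, we show that the Hilbert space of
asymptotically positive frequency solutions and its observables exist. Next,
we take the logarithmic scale factor $\alpha$ as time and determine the fate
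of every state as $\alpha\to+\infty$. Higuchi and Wald found ``freezing'' in
separable time variables and left this case open even for the Taub model. We
prove that, once the anisotropies are rescaled by $e^\alpha$, the unitary
evolution converges strongly to a unitary operator. Thus the scalar field
freezes, the anisotropies tend to zero like $e^{-\alpha}$, and their momenta
diverge like $e^{\alpha}$. The main step is a unique continuation theorem at
infinite volume, which also shows that a discrete family of decaying
(``wormhole'') solutions is complete. In an Appendix, we construct the
auxiliary time slicing on which this theorem rests.
\end{abstract}

\section{Introduction}
\label{intro}
If the size of a closed universe is used as time in quantum cosmology, the
theory must make predictions for sizes which the classical universe never
reaches. This happens in Wald's proposal \cite{W}, where the states are the
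solutions of the Wheeler-DeWitt equation which have positive frequency as the
logarithmic scale factor, $\alpha$, goes to $-\infty$. Classical Bianchi IX
universes recollapse \cite{LW}, and it was stated in Ref.\ \cite{W} that the
anisotropies $\beta_\pm$, the scalar field $\phi$, and their momenta all
become independent of $\alpha$ at large $\alpha$.

Higuchi and Wald \cite{HW} exhibited such freezing by separation of variables,
in the Robertson-Walker model and in the Taub model with a boosted time
variable $\tau$. They asked whether freezing also occurs in the
$\alpha$-slicing, and for which variables. For the Bianchi IX model they gave
a heuristic argument that the Hilbert space exists. Subsequent work on this
model at large volume has been semiclassical. Marolf \cite{M}, using a
different inner product, studied the growing and decaying solutions in a
WKB-type approximation in which the potential becomes that of an oscillator.
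Following Moncrief and Ryan \cite{MR}, Bae \cite{B} constructed semiclassical
expansions of decaying ``wormhole'' solutions labeled by two integers (see
also Ref.\ \cite{Be}). We know of no earlier answer to the question of
Ref.\ \cite{HW}, and of no proof that a discrete family of decaying Bianchi IX
solutions is complete.

The purpose of this paper is to supply both. In Sec.\ \ref{Prop} we review the
proposal and state our results. In Sec.\ \ref{Hilb} we construct the Hilbert
space and the observables. In Sec.\ \ref{Forb} we classify states by their
growth at large $\alpha$, and show that the evolution converges provided that
no state escapes this classification. We prove that none does for the Bianchi
IX model in Sec.\ \ref{IX}, and for the Taub model in Sec.\ \ref{Taub}, where
we also compare the $\alpha$- and $\tau$-slicings. Finally, Appendix A
contains the inequalities for the potential used in Sec.\ \ref{IX}.

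\section{The proposal}
\label{Prop}
Put $x=(\beta_+,\beta_-)$ and $d=2$ for the Bianchi IX model, and $x=\beta_+$,
$\beta_-=0$ and $d=1$ for the Taub model. Let
$\tilde h_{1,2}=e^{2(\beta_+\pm\sqrt3\beta_-)}$, $\tilde h_3=e^{-4\beta_+}$,
$s_1=\sum\tilde h_i$ and $s_2=\sum\tilde h_i^{-1}$. The momentum $p=\pi_\phi$
is conserved, and we fix $p\neq0$. After a shift of $\alpha$, the
Wheeler-DeWitt equation of Ref.\ \cite{HW} is
\begin{equation}
P\Phi\equiv(\partial_\alpha^2-\Delta+p^2+e^{4\alpha}V)\Phi=0\,,\qquad
V=\tfrac13(s_1^2-4s_2)\,.
\end{equation}
Schur's inequality, $s_1^3-4s_1s_2+9\ge0$, says that $V_+\equiv V+3/s_1\ge0$.
Since $s_1$ is convex and $s_{1,2}=3+12|x|^2+O(|x|^3)$, we have
\begin{equation}
V+1\ge c\min(|x|^2,1)\,,\qquad V=-1+8|x|^2+O(|x|^3)\,. \label{Vmin}
\end{equation}
Here and below, $c$ and $C$ are positive constants which may depend on $p$,
and $(\,,\,)$ and $\|\ \|$ are the $L^2$ product and norm.

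We call a smooth function $g(x)$ {\em regular} if its derivatives are bounded,
$\sup|\nabla g|<1$, and $V\ge-C_0e^{4g}$ for some $C_0$. The level surfaces,
$\Sigma_\theta$, of $\theta=\alpha+g(x)$ are then Cauchy surfaces. The
$\alpha$-slicing is the case $g=0$. With
$\pi=\partial_\alpha\Phi-\nabla g\cdot\nabla\Phi$, the Klein-Gordon product
and the energy are
\begin{align}
q(\Phi_1,\Phi_2)&=i\int_{\Sigma_\theta}(\bar\Phi_1\pi_2-\bar\pi_1\Phi_2)\,dx\,,\\
E_\theta(\Phi)&=\int_{\Sigma_\theta}\Big[|\partial_\alpha\Phi|^2+|\nabla\Phi|^2
-2\re(\partial_\alpha\bar\Phi\,\nabla g\cdot\nabla\Phi)
+(p^2+e^{4\alpha}V+C_0e^{4\theta})|\Phi|^2\Big]dx\,.
\end{align}
The $C_0$ term makes $E_\theta$ positive and disappears as $\theta\to-\infty$.
Let $\cS$ be the space of smooth complex solutions with data of compact
support. Let $\fh^s$ be the domain of $(-\Delta+1+C_0+e^{-4g}V)^{s/2}$, with
dual $\fh^{-s}$. For $0\le s\le1$, let $X^s_g$ be the completion of $\cS$ in
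the norm $\|\Phi\|_s$ of the data $(\Phi,\pi)\in\fh^s\oplus\fh^{s-1}$ on
$\Sigma_0$. These spaces form an interpolation scale \cite{LM}, and $q$
identifies $X_g^{1-s}$ with the dual of $X_g^s$. Estimates for their elements
will be derived on $\cS$ and extended by density.

The proposal requires two things \cite{W,HW}. First, the energy must have a
limit, $E$, as $\alpha\to-\infty$ which dominates $q$. Then $q=E(\cdot,K\cdot)$
with $K$ bounded and self-adjoint on the $E$-completion of $\cS$. Following
Chmielowski \cite{CH}, one sets $\mu=E(\cdot,|K|\cdot)$ and defines $\cH_p$ as
the positive spectral subspace of $K$ in the $\mu$-completion. Second, the
restriction map from $\cH_p$ to $L^2$ of a slice must be closed and injective,
with dense range. For the slice at time $\alpha$, let $U_\alpha$ be the unitary
factor in the polar decomposition of this map. Then $U_\alpha\Phi$ is the
wavefunction on which position and momentum act in the usual way.

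\medskip\noindent
{\em Result 1. The limit $E$ exists and dominates $q$. For every regular $g$,
the norm $\mu^{1/2}$ is equivalent to that of $X_g^{1/2}$, so this space,
$X^{1/2}$, does not depend on $g$. Restriction to $\Sigma_\theta$ is an
isomorphism of $\cH_p$ onto $\fh^{1/2}$.}

\medskip
To describe large $\alpha$, put $r=e^{2\alpha}/2$ and $y=e^\alpha x$, and
define the unitary dilation
$(\Gamma_\alpha\psi)(y)=e^{-d\alpha/2}\psi(e^{-\alpha}y)$. Let
\begin{equation}
F_\alpha\Phi=r^{1/2}e^{-r}\,\Gamma_\alpha\Phi(\alpha,\cdot)\,,\qquad
\lambda_n=3n+\tfrac32d\,.
\end{equation}
Let $\cE_n$ be the span of the functions
$e^{-|y|^2}\prod_iH_{n_i}(\sqrt3y_i)$ with $\sum n_i=n$, where the $H_{n_i}$
are Hermite polynomials.

\medskip\noindent
{\em Result 2. There are closed subspaces
$\cH_p=\cH^0\supset\cH^1\supset\cdots$ such that, on $\cH^n$, the operators
$e^{\lambda_n\alpha}F_\alpha$ converge in norm as $\alpha\to\infty$ to an
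operator $G_n$ with range $\cE_n$ and kernel $\cH^{n+1}$. Moreover,}
\begin{equation}
\bigcap_n\cH^n=\{0\}\,. \label{comp}
\end{equation}

The full Hilbert space is $\cH=\int^\oplus\cH_p\,dp$, and the direct integral
of the $U_\alpha$ maps it unitarily onto $L^2(dx\,d\phi)$.

\medskip\noindent
{\em Result 3. As $\alpha\to\infty$, $\Gamma_\alpha U_\alpha$ converges
strongly to a unitary operator $U_\infty:\cH\to L^2(dy\,d\phi)$.}

\medskip
Hence, in every state, the probability densities of
$(e^\alpha\beta_\pm,\phi)$ and of $(e^{-\alpha}\pi_\pm,\pi_\phi)$ converge in
$L^1$. The scalar field freezes and the universe becomes isotropic. Contrary
to the expectation in Ref.\ \cite{W}, the probability of finding $\pi_\pm$ in
any bounded set tends to zero. Since $U_\infty$ is unitary, no information
about the state is lost.

We note two restrictions. We work with weak solutions and their traces, and do
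not address the density of $C^1$ solutions, which was assumed in
Refs.\ \cite{W,HW} in order to define the restriction map. Also, the vacuum
models and scalar fields with a potential are not treated.

\section{The Hilbert space}
\label{Hilb}
In this section we prove Result 1. For $\Phi\in\cS$ we have
\begin{equation}
\frac{dE_\theta}{d\theta}=\int_{\Sigma_\theta}\Big[4(e^{4\alpha}V+C_0e^{4\theta})
|\Phi|^2+2C_0e^{4\theta}\re(\bar\Phi\,\partial_\alpha\Phi)\Big]dx\,,
\end{equation}
which lies between $-Ce^{4\theta}E_\theta$ and $(4+Ce^{4\theta})E_\theta$.
Therefore $E=\lim_{\theta\to-\infty}E_\theta$ exists, and
\begin{equation}
E\le CE_\theta\,,\qquad E_\theta\le CE_0\,,\qquad
E_0\le Ce^{-4\theta}E_\theta\qquad(\theta\le0)\,. \label{mono}
\end{equation}
The limit does not depend on $g$. Indeed, any two regular foliations interlace
on the support of $\Phi$, and between two early slices the energy without the
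$C_0$ term decreases by at most $4\int e^{4\alpha}|\Phi|^2$, which tends to
zero. Taking $g=0$ we get $p^2|q(\Phi_1,\Phi_2)|^2\le E(\Phi_1)E(\Phi_2)$,
which is condition (1$'$) of Ref.\ \cite{HW} at fixed $p$.

The form dual to $E$ under $q$ is $E^*(\Phi)=E(K\Phi)$, and $\mu$ is its own
dual. The spectral theorem gives
\begin{equation}
\mu(\Phi)=\frac2\pi\int_0^\infty\inf_{\Phi_1\in\cS}
\big[E^*(\Phi-\Phi_1)+t^2E(\Phi_1)\big]\frac{dt}{t^2}\,. \label{Kfun}
\end{equation}
In particular, $\mu$ is measurable in $p$.

Pairing $\Phi$ with the solutions whose data on $\Sigma_\theta$ are
$(0,\varphi)$, and using Eq.\ (\ref{mono}), we find for $\theta\le0$
\begin{equation}
\|\Phi|_{\Sigma_\theta}\|^2\le CE^*(\Phi)\,,\qquad
\|\Phi|_{\Sigma_\theta}\|\le Ce^{-2\theta}\|\Phi\|_0\,. \label{dual}
\end{equation}
Let $\zeta(\theta)$ be smooth, equal to 1 for $\theta\le-1$ and to 0 for
$\theta\ge0$. Interpolation between Eqs.\ (\ref{mono}) and (\ref{dual}) yields
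\begin{equation}
\sup_{\theta\le0}e^{\theta}\|\Phi|_{\Sigma_\theta}\|
+\|e^{3\theta}\zeta\Phi\|_{H^{1/2}}+\|e^{-3\theta}[P,\zeta]\Phi\|_{H^{-1/2}}
\le C\|\Phi\|_{1/2}\,, \label{interp}
\end{equation}
where the Sobolev norms are those of $\mathbb R^{1+d}$.

We now use a positive commutator of the kind studied by Howland and Kato
\cite{HK}. Let $D=-i\partial_\alpha$, $f(\omega)=\tanh(\pi\omega/8)$ and
$\Psi=e^{\epsilon\alpha}\zeta\Phi$ with $\epsilon>0$. We have
$e^{2\alpha}f(D)e^{-2\alpha}=f(D+2i)$ and
$\im f(\omega+2i)=\operatorname{sech}(\pi\omega/4)$. Pair the equation
$e^{\epsilon\alpha}Pe^{-\epsilon\alpha}\Psi=e^{\epsilon\alpha}[P,\zeta]\Phi$
with $f(D)\Psi$ in $L^2(\mathbb R^{1+d})$. The imaginary part is
\begin{equation}
2\epsilon(\Psi,Df(D)\Psi)
+\big(e^{2\alpha}\Psi,V\operatorname{sech}(\pi D/4)\,e^{2\alpha}\Psi\big)
=-\im\big(f(D)\Psi,e^{\epsilon\alpha}[P,\zeta]\Phi\big)\,.
\end{equation}
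The second term is at least $-C_0\|e^{2\theta}\Psi\|^2$. Furthermore,
$e^{3\theta}f(D)e^{-3\theta}=f(D+3i)$ is bounded on $H^{1/2}$. By
Eq.\ (\ref{interp}), therefore,
\begin{equation}
\limsup_{\epsilon\to0}\epsilon(\Psi,Df(D)\Psi)\le C\|\Phi\|_{1/2}^2\,.
\label{flux1}
\end{equation}

Next, $\limsup\epsilon\|\Psi\|^2\le CE^*(\Phi)$ by Eq.\ (\ref{dual}), and
$\limsup\epsilon(\Psi,(1+D^2)\Psi)\le CE(\Phi)$. The form $(1+D^2)^{1/2}$ is
obtained from $1$ and $1+D^2$ by the same formula (\ref{Kfun}), so dominated
convergence gives
\begin{equation}
\limsup_{\epsilon\to0}\epsilon(\Psi,(1+D^2)^{1/2}\Psi)\le C\mu(\Phi)\,.
\label{flux2}
\end{equation}
Conservation of $q$ implies $q(\Phi_1,\Phi_2)=-\lim4\epsilon(\Psi_1,D\Psi_2)$.
Since $\omega^2\le C\omega f(\omega)(1+\omega^2)^{1/2}$,
Eqs.\ (\ref{flux1}) and (\ref{flux2}) show that
$|q(\Phi_1,\Phi_2)|\le C\|\Phi_1\|_{1/2}\,\mu(\Phi_2)^{1/2}$. Each of these two
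norms is its own dual, so they are equivalent. Complex conjugation reverses
the sign of $K$, and we conclude that
\begin{equation}
X^{1/2}=\cH_p\oplus\bar\cH_p\,,\qquad q(\cH_p,\bar\cH_p)=0\,,\qquad
q(\Phi,\Phi)\ge c\|\Phi\|^2_{1/2}\quad\hbox{on }\cH_p\,. \label{split}
\end{equation}
This is the only property of $\cH_p$ that will be used from now on.

On any $\Sigma_\theta$ we have
$q(\Phi,\Phi)\le2\|\Phi\|_{\fh^{1/2}}\|\pi\|_{\fh^{-1/2}}$, so the restriction
map $\cH_p\to\fh^{1/2}$ is bounded below. If $\varphi\in\fh^{-1/2}$
annihilates its range, the solution with data $(0,\varphi)$ is $q$-orthogonal
to $\cH_p$ and hence lies in $\bar\cH_p$. Its Klein-Gordon norm is zero, so it
vanishes. This proves Result 1.

\section{The classically forbidden region}
\label{Forb}
In this section we take $g=0$. We prove Result 2 apart from Eq.\ (\ref{comp}),
and then deduce Result 3 from Result 2.

With $\Phi=r^{-1/2}e^rv$ and $'=d/dr$, the Wheeler-DeWitt equation becomes a
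damped wave equation,
\begin{equation}
v''+2v'+Av=0\,,\qquad A=\frac{-\Delta+p^2+1}{4r^2}+V+1\,.
\end{equation}
For $\alpha\ge1$ we have $0\le-A'\le2A/r$ and, by Eq.\ (\ref{Vmin}),
$A\ge c/r$. As for other damped wave equations \cite{GR}, the term $v''$ will
turn out to be negligible in scaling variables. The limiting equation for
$\Gamma_\alpha v$ is $\partial_\alpha\psi=-L\psi$, where
\begin{equation}
L=L_0+y\cdot\nabla_y+\tfrac d2\,,\qquad L_0=-\tfrac12\Delta_y+4|y|^2\,.
\end{equation}
The operator $L$ is sectorial with the form domain of $L_0$, so $e^{-L}$ is
compact. Direct calculation gives
\begin{equation}
e^{|y|^2}Le^{-|y|^2}=e^{2|y|^2}L^*e^{-2|y|^2}
=-\tfrac12\Delta_y+3y\cdot\nabla_y+\tfrac32d\,.
\end{equation}
Thus $L=\lambda_n$ on $\cE_n$, and $L^*=\lambda_n$ on
$\cE_n^*\equiv e^{-|y|^2}\cE_n$. The $\cE_n^*$ span a dense subspace. Hence the
$e^{-\lambda_n}$ are the only nonzero eigenvalues of $e^{-L}$, and the $\cE_n$
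are the full generalized eigenspaces.

Put ${\bf v}(\alpha)=(\Gamma_\alpha v,\Gamma_\alpha A^{-1/2}v')\in L^2\oplus L^2$.
We claim that there is a $\delta\in(0,1)$ such that, for all $\Phi\in X^0_0$,
$\alpha\ge1$ and $1\le s\le2$,
\begin{equation}
\|{\bf v}(\alpha+s)-(e^{-sL}\oplus0){\bf v}(\alpha)\|
\le Ce^{-\delta\alpha}\|{\bf v}(\alpha)\|\,. \label{step}
\end{equation}
Normalize $\|{\bf v}(\alpha)\|=1$ and let $r_0$ be the initial value of $r$.
Let $\Xi=A^{-1}v'$ and $Z=v+2\Xi$. Differentiation gives
$(\|{\bf v}\|^2)'\le-3(\Xi,A\Xi)$, so $\|{\bf v}\|\le1$ and
$\int(\Xi,A\Xi)\,dr\le1$. We also have
\begin{equation}
\Xi'=-Z-A^{-1}A'\Xi\,,\qquad Z'=A\Xi-2Z-2A^{-1}A'\Xi\,.
\end{equation}
Hence $I=\|Z\|^2+(\Xi,A\Xi)$ obeys $I'\le-2\|Z\|^2+Cr^{-1}(\Xi,A\Xi)$, with
$I(r_0)\le Cr_0$. From $I'\le-2I+C(\Xi,A\Xi)$ we get
$\int_{2r_0}^{3r_0}I\,dr\le C$, and then $I'\le CI/r$ gives $I\le C/r_0$ at
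time $\alpha+s$. So the second component of ${\bf v}(\alpha+s)$ is
$O(r_0^{-1/2})$. Let $\chi(x)$ be a compactly supported cutoff equal to 1 near
$x=0$. By Eq.\ (\ref{Vmin}), the first component is within $O(r_0^{-1/2})$ of
$-2\Gamma_{\alpha+s}\chi\Xi$, on which the form $L_0$ is bounded. The operator
$L_0^{1/2}e^{-sL}$ is bounded as well. Thus the part of the difference in
Eq.\ (\ref{step}) with $L_0>\Lambda$ is $O(\Lambda^{-1/2}+r_0^{-1/2})$.

For the remaining part, take a unit vector $\psi$ in the spectral subspace
$L_0\le\Lambda$, and put
$\varphi=\chi\Gamma_t^{-1}e^{-(\alpha+s-t)L^*}\psi$ at time
$t\in[\alpha,\alpha+s]$. Since $L^*$ is globally elliptic, $L^{*m}$ and
$L_0^m$ have the same domain \cite{Sh}, which the semigroup preserves.
Equation (\ref{Vmin}) then shows that, for a fixed $m$,
\begin{equation}
r^{1/2}\|A^{1/2}\varphi\|+r\|\varphi'\|+r^2\|\varphi''\|
+r^{3/2}\|2\varphi'-A\varphi\|\le C\Lambda^m\,.
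\end{equation}
Integrating the identity
$[(\varphi,v'+2v)-(\varphi',v)]'=(2\varphi'-A\varphi-\varphi'',v)$, we find that
the part of the difference with $L_0\le\Lambda$ is $O(\Lambda^mr_0^{-1/2})$.
The choice $\Lambda=r_0^{1/(2m+1)}$ proves Eq.\ (\ref{step}).

We now argue as in the discrete Levinson theorem \cite{BL}. At integer times
${\bf v}_{k+1}=M_k{\bf v}_k$, where $\|M_k-M\|\le Ce^{-\delta k}$ and
$M=e^{-L}\oplus0$. Let $\Pi_n$ be the Riesz projection of $M$ onto $\cE_n$.
Suppose that $\|{\bf v}_k\|\le e^{-\gamma k}$, and let
$\gamma<\gamma_1<\gamma+\delta$ with $\gamma_1\notin\{\lambda_n\}$. Variation of
constants gives
\begin{equation}
{\bf v}_k=\sum_{\lambda_n<\gamma_1}e^{-\lambda_nk}\,\Pi_n\Big[e^{\lambda_n}{\bf v}_1
+\sum_{j\ge1}e^{\lambda_n(j+1)}(M_j-M){\bf v}_j\Big]+O(e^{-\gamma_1k})\,,
\end{equation}
with a uniform remainder. The terms with $\lambda_n<\gamma$ must vanish. We
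start from $\gamma=0$ and iterate, defining $\cH^{n+1}=\ker G_n$ each time that
an eigenvalue is passed, and we use Eq.\ (\ref{step}) to reach noninteger
times. This gives the norm convergence in Result 2, with
$G_n\cH^n\subset\cE_n$.

To see that $G_n$ is onto, we construct decaying solutions. Given
$\psi\in\cE_j^*$, put $\Pi=\sum_{i<j}\Pi_i^*$ and $f_i=(M_i-M)^*\ell_{i+1}$,
and consider the equation
\begin{equation}
\ell_k=e^{\lambda_jk}\psi+\sum_{i\ge k}(M^*)^{i-k}(1-\Pi)f_i
-\sum_{k_0\le i<k}(M^*)^{i-k}\Pi f_i\qquad(k\ge k_0)\,.
\end{equation}
If $\|\ell_k\|\le e^{\lambda_jk}$, both sums are $O(e^{(\lambda_j-\delta)k})$.
For large $k_0$ the equation is therefore solved by contraction. The solution
obeys $\ell_k=M_k^*\ell_{k+1}$ and $e^{-\lambda_jk}\ell_k\to\psi$. Hence
$(\ell_k,{\bf v}_k)$ is independent of $k$ and vanishes on $\cH^{j+1}$. By
duality it equals $q(\Theta,\Phi)$ for a solution $\Theta\in X_0^1$, whose
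energy norm at $\alpha=k$ is $O(e^{C\alpha}e^{-r})$. Consequently $q$ vanishes
identically on the span, $\mathcal W$, of all these solutions.

If $\Theta\in\mathcal W$ is $q$-orthogonal to $\cH_p$, it lies in $\bar\cH_p$,
where $q$ is negative definite, and so $\Theta=0$. The asymptotics of $\ell_k$
then show that the functionals with $j\le n$, with $\psi$ running over bases
of the $\cE_j^*$, are linearly independent on $\cH_p$. Thus the codimension of
$\cH^{n+1}$ is at least $\sum_{j\le n}\dim\cE_j$. It follows that each $G_j$ is
onto, and that $\cH^{n+1}$ is exactly the common kernel of these functionals.

We turn to Result 3. The unitary factor of $F_\alpha$ is
$\Gamma_\alpha U_\alpha$. Call its inverse $J_\alpha$, so that
$J_\alpha F_\alpha$ is positive. For $\Phi_1\in\cH^n$ and $\Phi_2\in\cH^{n+1}$,
\begin{equation}
|q(\Phi_2,J_\alpha e^{\lambda_n\alpha}F_\alpha\Phi_1)|
=|q(J_\alpha e^{\lambda_n\alpha}F_\alpha\Phi_2,\Phi_1)|
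\le Ce^{-3\alpha}\|\Phi_1\|_{1/2}\|\Phi_2\|_{1/2}\,.
\end{equation}
So for $\psi\in\cE_n$, the component of $J_\alpha\psi$ in $\cH^{n+1}$ tends to
zero, and the other component lies in a finite dimensional space. Any sequence
$\alpha\to\infty$ therefore has a subsequence along which $J_\alpha$ converges
strongly to an isometry $J$. Counting dimensions, we see that $J$ maps
$\cE_0+\cdots+\cE_n$ onto $\cH_p\ominus\cH^{n+1}$.

The former space consists of $e^{-|y|^2}$ times the polynomials of degree at
most $n$. Hence $J$ maps the $n$th eigenspace of $-\Delta_y+4|y|^2$ onto
$\cH^n\ominus\cH^{n+1}$. Let $O_n$ be the orthogonal projection onto this
eigenspace. On $\cH^n\ominus\cH^{n+1}$ the operator $JO_nG_n$ is invertible,
and it is positive because $J_\alpha F_\alpha$ is. Uniqueness of the polar
decomposition gives
\begin{equation}
J^{-1}=O_nG_n\,|O_nG_n|^{-1}\qquad\hbox{on }\cH^n\ominus\cH^{n+1}\,. \label{Uinf}
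\end{equation}
So $J$ does not depend on the subsequence. By Eq.\ (\ref{comp}), $J$ is onto,
and hence $\Gamma_\alpha U_\alpha\to U_\infty\equiv J^{-1}$ strongly. Dominated
convergence in $p$ gives Result 3.

Equation (\ref{comp}) has a second consequence. It says that the positive
frequency parts of the elements of $\mathcal W$ are dense in $\cH_p$. Since
$\mathcal W$ is $q$-null and invariant under complex conjugation,
{\em its closure in $X^{1/2}$ is the graph of a unitary map from $\cH_p$ onto
$\bar\cH_p$}. In this sense the decaying solutions are complete: they pair
each expanding state with exactly one recollapsing state.

\section{Bianchi IX universe with a scalar field}
\label{IX}
It remains to prove Eq.\ (\ref{comp}). By Eq.\ (\ref{split}), it follows from
the following unique continuation theorem.

\medskip\noindent
{\em Result 4. If $\Phi\in X^{1/2}$ and
$\|\Phi(\alpha,\cdot)\|=O(e^rr^{-k})$ as $\alpha\to\infty$ for every $k$, then
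$q(\Phi,\Phi)=0$.}

\medskip
We shall show in turn that $\Phi$ grows subexponentially in $r$, that it grows
polynomially, and that its Klein-Gordon norm vanishes. The first two steps
apply to the Taub model as well. They follow the method of exponential weights
of Agmon and Nirenberg \cite{AN} and of Froese and Herbst \cite{FH}.

In Appendix A we construct a regular $g\ge0$ with the following properties.
Let $\sigma$ be $2$ or $3/2$, let $T=e^{\sigma\theta}/\sigma$, and let
$'=d/dT$. There is a unitary group on a space $\fh=L^2(\nu\,dx)$, with
$11/12\le\nu\le1$, which carries $T^{1/2}\Phi|_{\Sigma_\theta}$ into a solution
of
\begin{equation}
u''+H(T)u=0\,,\qquad q(\Phi,\Phi)=-2\sigma\im(u,u')\,. \label{ueq}
\end{equation}
The operators $H(T)$ are self-adjoint with form domain $\fh^1$, and $X_g^s$
corresponds to $(u,u')\in\fh^s\oplus\fh^{s-1}$. There are positive forms
$N(T)$, equivalent to the squared norm of $\fh^1$ up to powers of $T$, such
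that for large $T$:
\begin{itemize}
\item[(i)] $\pm d^jH/dT^j\le CT^{-j}N$ for $0\le j\le3$.
\item[(ii)] If $\sigma=2$, then $H+2\ge cN$ and $H'\le CT^{-3}$. For each
$\delta_0<1$ there are $\eta>0$, $\gamma\in(0,\frac12)$ and $T_0$ such that,
for $T\ge T_0$, $1/T\le\delta\le\delta_0$ and $w$ in the domain of $H$,
\begin{equation}
\big(w,[T(H+1)]'w\big)\le(1-\eta)\delta^{1+\gamma}\|w\|^2
+\tfrac1{12}T^{1/2}\|(H+1-\delta)w\|^2\,. \label{mourre}
\end{equation}
\item[(iii)] If $\sigma=3/2$ and $d=2$, then $N\ge c$ and $-H'\ge cN/T$.
\end{itemize}

First take $\sigma=2$. By Result 1, $\Phi\in X_g^{1/2}$. We claim that
$\int^\infty e^{-2T}T^k\|u\|^2dT<\infty$ for all $k$. The region $\alpha\ge0$
contributes a finite amount by hypothesis, since $T\ge r$. In the region
$\alpha\le0$, by causality, $\Phi$ is unchanged if we keep its data on
$\Sigma_0$ and replace $e^{4\alpha}V$ by
$e^{4\alpha}(V+1)-\min(e^{4\alpha},1)$. For this potential the energy estimate
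and duality give $\|\Phi|_{\Sigma_\theta}\|\le Ce^{C\theta}$, which proves the
claim.

Now let $R_0=(H+3)^{-1}$ and $n^2=\|u\|^2+(u',R_0u')$. By (i) and (ii),
$|n'|\le Cn$ and $\re(u,R_0u')'\ge\frac12(u',R_0u')-C\|u\|^2$. Integrating the
latter against the square of a cutoff bounds $n(T)^2$ by
$C\int_{T-1}^{T+1}\|u\|^2$. Hence
\begin{equation}
n(T)=O(e^TT^{-k})\qquad\hbox{for all }k\,. \label{start}
\end{equation}

Let $v=e^{-\psi(T)}u$ and $\kappa=\psi'$. Then
\begin{equation}
v''+2\kappa v'+Qv=0\,,\qquad Q=H+\kappa^2+\kappa'\,.
\end{equation}
Our weights will have $\kappa$ and $\kappa^2+\kappa'$ in $[0,1]$, with
$|(\kappa^2+\kappa')'|\le C/T$. Since $u$ need not have finite energy, we
insert the resolvent $R=(Q+3)^{-1}$. Put $w=Rv$, $a=\|R^{1/2}v'\|$ and
$b=\|Qw\|$, and define
\begin{equation}
I_1=a^2+(v,QRv)=a^2+b^2+3(w,Qw)\,,\qquad I_2=\re(v',QR^2v)\,.
\end{equation}
Using $QR=1-3R$, $R'=-RQ'R$ and $\|R^{1/2}Q'R^{1/2}\|\le C/T$, we obtain
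\begin{align}
I_1'&\le-(4\kappa-C/T)a^2+3(w,Q'w)\,, \label{I1}\\
I_2'&\le-b^2+Ca^2+Cab+CT^{-1}a\|w\|\,,\qquad|I_2|\le ab\,.
\end{align}
Fix $\epsilon\in(0,\frac12)$. If $\kappa\ge\epsilon$ and
$T\ge T_0(\epsilon)$, it follows that
\begin{equation}
(TI_1+T^{1/2}I_2)'\le-\tfrac12T^{1/2}b^2+3(w,(TQ)'w)
+C_\epsilon T^{-2}\|w\|^2\,. \label{lyap}
\end{equation}

Apply (ii) with $\delta_0=1-\epsilon^2$. For large $\Lambda$, define the weight
by
\begin{equation}
\delta(T)=\delta_0\big[1+(T/\Lambda)^\gamma\big]^{-1/\gamma}\,,\qquad
\kappa'+\kappa^2=1-\delta\,,\qquad\kappa(T_0)=\epsilon\,,\quad\psi(T_0)=0\,.
\end{equation}
Then $\epsilon\le\kappa\le1$, $(T\delta)'\ge\delta^{1+\gamma}$ and
$T\delta\ge1$. Since $Q=H+1-\delta$, Eq.\ (\ref{mourre}) gives
\begin{equation}
(w,(TQ)'w)\le-\eta T^{-3/2}\|w\|^2+\tfrac1{12}T^{1/2}b^2\,.
\end{equation}
As $\|v\|\le b+3\|w\|$, the right side of Eq.\ (\ref{lyap}) is at most
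$-cT^{-3/2}\|v\|^2$, provided that $T_0$ is large, independently of $\Lambda$.
Integrating $(1-\kappa)'\le-(1-\kappa)+\delta$ shows that
$\psi\ge T-C_\Lambda\ln T$. By Eq.\ (\ref{start}), therefore,
$TI_1+T^{1/2}I_2\to0$ as $T\to\infty$. So
$\int_{T_0}^\infty T^{-3/2}\|v\|^2dT$ is bounded by the data at $T_0$, uniformly
in $\Lambda$. As $\Lambda\to\infty$ we have $\psi\to\epsilon(T-T_0)$, and
Fatou's lemma shows that $n(T)=O(e^{2\epsilon T})$. Since $\epsilon$ was
arbitrary, the growth is subexponential.

For the second step take $\psi=\epsilon T+k\ln T$ on $T\ge T_0\ge2k$, with $k$
fixed and large. Now $(\kappa^2+\kappa')'\le-2k(k-1)T^{-3}$, so (ii) and
Eq.\ (\ref{I1}) give $I_1'\le-T^{-3}\|w\|^2$. By the first step, $I_1\to0$ as
$T\to\infty$. Hence $I_1$ and $\int T^{-3}\|w\|^2dT$ are bounded uniformly in
$\epsilon$. Since $\|v\|^2\le2I_1+9\|w\|^2$, letting $\epsilon\to0$ gives
$\int T^{-2k-3}\|u\|^2dT<\infty$. Thus $n(T)$ is polynomially bounded, and
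\begin{equation}
\|\Phi|_{\Sigma_\theta}\|\le Ce^{C\theta}\qquad(\theta\ge0)\,. \label{poly}
\end{equation}

For the last step we need finite energy approximations to $u$. Write
$u=u_1+u_2$, where $u_1''+(H+3)u_1=0$ with the data of $u$ at $T_0$, and
$u_2''+(H+3)u_2=3u$. By (i) and (ii), the propagator of the equation for $u_1$
is polynomially bounded in the energy norm in both directions of time. Hence
$u_2$ has polynomially bounded energy. By duality and interpolation, the norm
of $u_1$ in $H^{1/2}([T,T+1];\fh)$ is at most $CT^C$ times the
$\fh^{1/2}\oplus\fh^{-1/2}$ norm of its data. Approximating these data by data
of finite energy, we get functions $u^{(j)}$ of polynomially bounded energy.
They converge to $u$ in a polynomially weighted $H^{1/2}$ norm, and satisfy
$(d^2/dT^2+H)u^{(j)}=3(u-u^{(j)})\to0$. These properties survive the change to
$\sigma=3/2$, which only introduces powers of $T$.

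From now on $\sigma=3/2$ and $d=2$. Let $D=-i\,d/dT$ and $f=\arctan(lD)$, where
$l>0$ is small. Suppose that $\Psi(T)$ is supported at large $T$ and has
exponentially decaying energy. In $L^2(dT;\fh)$, the form $\im(f\Psi,H\Psi)$
has the kernel
\begin{equation}
\tfrac14e^{-|T_1-T_2|/l}\,\bar B(T_1,T_2)\,,
\end{equation}
where $\bar B$ is the average of $B=-H'$ between $T_1$ and $T_2$. Substitute
$\Psi=w+lw'$, with $w$ also supported at large $T$, and integrate by parts. We
have
\begin{equation}
(1-l\partial_{T_1})(1-l\partial_{T_2})e^{-|T_1-T_2|/l}=2l\,\delta(T_1-T_2)\,,
\end{equation}
where $\delta$ is here the Dirac function. This contributes
$\frac l2\int(w,Bw)\,dT$. By (i) and (iii), $\pm B'\le CB$ and $\pm B''\le CB$.
The terms in which a derivative falls on $\bar B$ are therefore bounded by
$Cl\,e^{-(1/l-C)|T_1-T_2|}\|B^{1/2}w\|(T_1)\,\|B^{1/2}w\|(T_2)$, and contribute
at most $Cl^2\int(w,Bw)\,dT$. Put $P_\epsilon=(d/dT+\epsilon)^2+H$. For small
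$l$ we conclude that
\begin{equation}
2\epsilon(\Psi,Df\Psi)+cl\int T^{-1}\|w\|^2dT\le\im(f\Psi,P_\epsilon\Psi)\,.
\label{last}
\end{equation}

Let $\zeta(T)$ be a smooth function which rises from 0 to 1 on a bounded
interval at large $T$. By the approximation above, Eq.\ (\ref{last}) holds for
$\Psi_\epsilon=e^{-\epsilon T}\zeta u$. Call the corresponding function
$w_\epsilon$. The source
$P_\epsilon\Psi_\epsilon=e^{-\epsilon T}(2\zeta'u'+\zeta''u)$ has compact
support and lies in $H^{-1/2}$, and the kernel of $f$ decays like
$e^{-|T_1-T_2|/l}$. Hence the right side of Eq.\ (\ref{last}) has a limit,
$j(l)$, as $\epsilon\to0$. Since $f\to0$ strongly on $H^{1/2}$, we also have
$j(l)\to0$ as $l\to0$.

By Fatou's lemma, $\int T^{-1}\|w_0\|^2dT<\infty$. Moreover,
$w_\epsilon=[1+l\epsilon(1+ilD)^{-1}]e^{-\epsilon T}w_0$, so
\begin{equation}
\epsilon\int\|w_\epsilon\|^2dT
\le4\int\epsilon Te^{-2\epsilon T}\,T^{-1}\|w_0\|^2dT\to0
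\end{equation}
by dominated convergence. Finally, Eq.\ (\ref{ueq}) gives
$q(\Phi,\Phi)=-\lim4\sigma\epsilon(\Psi_\epsilon,D\Psi_\epsilon)$, while
\begin{equation}
|D|\le\frac4\pi Df+\frac2l\,(1+l^2D^2)^{-1}\,.
\end{equation}
Therefore $|q(\Phi,\Phi)|\le Cj(l)$ for all small $l$, and $q(\Phi,\Phi)=0$.
This proves Result 4, and with it Results 2 and 3, for the Bianchi IX model.

\section{The Taub model}
\label{Taub}
Property (iii) comes from the zero-point energy of $\beta_-$, which the Taub
model lacks. In its place we use the separating variables of Ref.\ \cite{HW},
$\tau=(2\alpha-x)/\sqrt3$ and $\xi=(2x-\alpha)/\sqrt3$. In terms of these,
\begin{equation}
P=\partial_\tau^2-\tfrac43e^{2\sqrt3\tau}+\omega^2\,,\qquad
\omega^2=-\partial_\xi^2+\tfrac13e^{-4\sqrt3\xi}+p^2\,.
\end{equation}
The $\tau$-slicing corresponds to $g=-x/2$, which is regular, and for which
$\fh^s$ is the domain of $\omega^s$. By Result 1, the elements of $X^{1/2}$ are
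therefore the solutions $\Phi=f_\omega(\tau)a+\bar f_\omega(\tau)b$ with $a$ and
$b$ in the domain of $\omega^{1/2}$. Here
\begin{equation}
f_\omega=c_\omega I_{-i\omega/\sqrt3}(z)\,,\qquad
c_\omega=3^{-i\omega/\sqrt3}\,\Gamma(1-i\omega/\sqrt3)\,,\qquad
z=\tfrac23e^{\sqrt3\tau}\,,
\end{equation}
and $q(\Phi,\Phi)=2\|\omega^{1/2}a\|^2-2\|\omega^{1/2}b\|^2$.

The power series of the Bessel function gives $|f_\omega|\le I_0(z)$, and
$f_\omega/I_0(z)\to c_\omega$ as $\tau\to\infty$. Hence
$\Phi/I_0(z)\to c_\omega a+\bar c_\omega b$ in $L^2(d\xi)$. Under the hypothesis
of Result 4 we have Eq.\ (\ref{poly}), and the time $\theta$ of that equation
is comparable to $\tau$ on each bounded interval of $\xi$. The limit must
therefore vanish. Since $c_\omega\ne0$, the vectors $a$ and $b$ differ by a
unitary function of $\omega$, and $q(\Phi,\Phi)=0$. This completes the proof
of Results 2--4 for the Taub model. The subspace $b=0$, which is the Hilbert
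space used in Sec.\ 6 of Ref.\ \cite{HW}, satisfies Eq.\ (\ref{split}), so
these results apply to it.

We can now compare the two slicings. In the $\tau$-slicing both $\phi$ and
$\xi$ freeze \cite{HW}, so $\beta_+=(\tau+2\xi)/\sqrt3$ goes to $+\infty$ in
every state. In the $\alpha$-slicing, by Result 3, $\phi$ again freezes, but
$\beta_+$ goes to zero and $\xi$ does not freeze. Thus the same state describes
an infinitely anisotropic universe at late $\tau$ and an isotropic one at late
$\alpha$.

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: An auxiliary time slicing}
In this Appendix we construct $g$ and prove (i)--(iii). We take $d=2$. All the
functions involved are even in $\beta_-$, so the pointwise inequalities
restrict to the line $\beta_-=0$ and give (i) and (ii) for the Taub model.

For a regular $g$ with Hessian $g''$, put
\begin{equation}
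\nu=1-|\nabla g|^2\,,\quad h=dx^2-dg^2\,,\quad m=\nu h\,,\quad
Y=\nu^{-1}\nabla g\cdot\nabla\,,\quad\cV=\nu^{-1}e^{-4g}V\,.
\end{equation}
On $\fh=L^2(\nu\,dx)$, let $\cK$ be the operator of the form
$\int m^{-1}(d\bar w,dw)\,\nu\,dx$, and let $\hat Y=Y+\Delta g/2\nu$, which is
skew-adjoint. In the coordinates $(\theta,x)$, the quadratic form of the wave
operator is $\nu[\,|\partial_\theta\Phi-Y\Phi|^2-m^{-1}(d\bar\Phi,d\Phi)]$.
Hence
\begin{equation}
\nu^{-1}P=(\partial_\theta-\hat Y)^2+\cK+e^{4\theta}\cV+O(1)\,,
\end{equation}
where $O(1)$ stands for a real function of $x$ which is bounded together with
its derivatives. So $u=T^{1/2}e^{-\theta\hat Y}\Phi$ satisfies
Eq.\ (\ref{ueq}). Suppressing the unitary conjugation by $e^{-\theta\hat Y}$,
we have
\begin{equation}
H=e^{-2\sigma\theta}\big[\cK+e^{4\theta}\cV+O(1)\big]\,,\qquad
-\sigma TH'=e^{-2\sigma\theta}\big[\cK_\sigma+e^{4\theta}\cV_\sigma+O(1)\big]\,.
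\label{HH}
\end{equation}
Here $\cV_\sigma=Y\cV+(2\sigma-4)\cV$, and $\cK_\sigma$ is defined like $\cK$
with $m^{-1}$ replaced by $(2\sigma+\mathcal L_Y)m^{-1}$. Put
$k_\sigma=\sigma\nu+g''(\nabla g,\nabla g)/\nu$. From
$\mathcal L_Yh=2g''/\nu$ and $Y\nu=-2g''(\nabla g,\nabla g)/\nu$ we obtain
\begin{equation}
\begin{aligned}
(2\sigma+\mathcal L_Y)m^{-1}&=2m^{-1}(k_\sigma h-g'')m^{-1}\,,\\
\cV_\sigma&=\nu^{-2}e^{-4g}\big[\nabla g\cdot\nabla V-(4-2k_\sigma)V\big]\,.
\end{aligned} \label{coef}
\end{equation}

Consider first $g_0=\frac1{24}\ln(s_1^2/3s_2)\ge0$. The identities
\begin{equation}
|\nabla s_1|^2=16(s_1^2-3s_2)\,,\quad|\nabla s_2|^2=16(s_2^2-3s_1)\,,\quad
\nabla s_1\cdot\nabla s_2=8(s_1s_2-9)
\end{equation}
give
\begin{align}
|\nabla g_0|^2&=\frac1{12}\Big(1-\frac{4s_2}{s_1^2}-\frac{s_1}{s_2^2}
+\frac6{s_1s_2}\Big)\le\frac1{12}\,,\\
\nabla g_0\cdot\nabla V&=2\Big(1-\frac1{s_1s_2}\Big)V_+
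-\frac2{3s_1}\Big(1-\frac9{s_1s_2}\Big) \label{gV}\\
&=\frac2{3s_1s_2}\sum_{\rm cyclic}\tilde h_1\tilde h_2
(\tilde h_1+\tilde h_2-\tilde h_3)(\tilde h_1-\tilde h_2)^2\,.
\end{align}
The last sum is positive for $x\ne0$. Indeed, if
$\tilde h_1\ge\tilde h_2\ge\tilde h_3$, the displayed term is positive unless
$\tilde h_1=\tilde h_2$, and the other two add up to at least
$2\tilde h_2\tilde h_3^2(\tilde h_2-\tilde h_3)^2$.

The Hessians of $\ln s_1$ and $\ln s_2$ are covariance matrices of
distributions on the vertices of a triangle of side $4\sqrt3$. They therefore
lie between 0 and 12, and $-\frac12\le g_0''\le1$. For $g_0$ it follows that
$1.3<k_{3/2}\le1.5$. Using $h\ge11/12$, $s_1s_2\ge9$ and Eq.\ (\ref{gV}), we
find
\begin{equation}
k_{3/2}h-g''\ge c\,,\qquad\cV_{3/2}\ge c\,\cN\,,\qquad
\cN\equiv e^{-4g}(V_++1/s_1)\,. \label{key}
\end{equation}
(In the bracket in Eq.\ (\ref{coef}), the coefficients of $V_+$ and of $1/s_1$
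are at least $16/9-1.4$ and $3-2/3$, respectively.)

We have $g_0''(0)=\frac13$, whereas Eq.\ (\ref{mourre}) will require
$g''(0)=1$. We therefore take
\begin{equation}
g=g_0+\tfrac13\varepsilon^2\chi(|x|/\varepsilon)\,,
\end{equation}
where $\chi(t)=t^2$ near 0, $\chi'\ge0$, $\chi''\le2$, and $\chi$ is constant
for $t\ge1$. For $|x|\le\varepsilon$ we have $\nabla g=O(\varepsilon)$,
$g''\le1+O(\varepsilon)$, $k_\sigma=\sigma+O(\varepsilon^2)$ and
$V=-1+O(\varepsilon^2)$, and also $x\cdot\nabla V\ge0$. For small $\varepsilon$,
Eq.\ (\ref{key}) thus holds for $g$, and $\nabla g\cdot\nabla V>0$ for $x\ne0$.

Define $N=e^{-2\sigma\theta}(\cK+1+e^{4\theta}\cN)$. Consider the functions
$e^{-4g}(f_1V_++f_2/s_1)$, where $f_1$ and $f_2$ are bounded together with
their derivatives. This class contains $\cV$ and, by Eq.\ (\ref{gV}), is
preserved by $Y$. This proves (i). It also shows that $e^{\theta\hat Y}$ has
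norm at most $Ce^{C|\theta|}$ on $\fh^{\pm1}$, which gives the statements
about domains in Sec.\ \ref{IX}.

By Eqs.\ (\ref{HH}) and (\ref{key}), property (iii) follows once we show that
\begin{equation}
-\Delta+e^{4\theta}\cN\ge c\,e^{3\theta}\qquad(\theta\ge0)\,. \label{zero}
\end{equation}
By the threefold symmetry, it suffices to bound the quadratic form on the
sector $|\beta_-|\le\sqrt3\beta_+$. Where $|\beta_-|\ge1$ we have $V\ge cs_1^2$
and $e^{-4g}\ge cs_1^{-1/3}$. Hence $\cN\ge c$ outside the strip
$\beta_+\ge1$, $|\beta_-|\le1$. In the strip,
$\cN\ge c(e^{4\beta_+}\beta_-^2+e^{-2\beta_+})$. On $[-1,1]$ with Neumann
conditions, $-\partial_{\beta_-}^2+\Omega^2\beta_-^2\ge c\,\Omega$ for
$\Omega\ge1$. In the strip the form is therefore at least
$c(e^{2\theta+2\beta_+}+e^{4\theta-2\beta_+})\ge ce^{3\theta}$, which proves
Eq.\ (\ref{zero}).

Now let $\sigma=2$. We claim that $\cV_2=Y\cV>0$ for $x\ne0$. Where $V\ge0$,
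this follows from $\cV_2=\cV_{3/2}+\cV$. Where $V<0$, it follows from
$\nabla g\cdot\nabla V>0$ and $k_2\le2$, the latter being a consequence of
$g''\le2\nu$. Since also $k_2h-g''\ge c$, Eq.\ (\ref{HH}) gives
$H'\le CT^{-3}$. Near the origin,
\begin{equation}
\cV+1=9|x|^2+O(|x|^3)\,,\qquad Y\cV=18|x|^2+O(|x|^3)\,,\qquad
k_2h-g''=m+O(|x|)\,. \label{origin}
\end{equation}
The origin is the only critical point of $\cV$, and $\cV\ge-C/s_1$ has
nonnegative lower limit at infinity. Hence $\cV+1\ge c\min(|x|^2,1)$, the sets
$\{\cV+1\le t\}$ with $t<1$ are compact, and $H+2\ge cN$.

It remains to prove Eq.\ (\ref{mourre}). By the preceding paragraph there is a
Lipschitz function $\rho$, with $0\le\rho\le\min(C|x|,1)$ and with $\rho<1$ on
the compact set $\{\cV+1\le(3+\delta_0)/4\}$, such that
\begin{equation}
k_2h-g''\ge(1-\rho)m\,,\qquad Y\cV\ge2(1-\rho)(\cV+1)\,.
\end{equation}
Let $A_0=\cK/4T^2+\cV+1=H+1+O(T^{-2})$. For a unit vector $w$, put
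$b=\|(H+1-\delta)w\|$ and $t=\|A_0w\|\le\delta+b+CT^{-2}$. Denote the left side
of Eq.\ (\ref{mourre}) by $Z$. Equation (\ref{HH}) and an integration by parts
give
\begin{equation}
Z\le\re(\rho w,A_0w)+CT^{-1}(w,A_0w)^{1/2}+CT^{-2}
\le t\|\rho w\|+CT^{-1}t^{1/2}+CT^{-2}\,.
\end{equation}
We estimate this in two ways. First, $\|\rho w\|^2\le C(w,(\cV+1)w)\le Ct$.
Since $\delta\ge1/T$ and $b^{3/2}=(T^{1/2}b^2)^{3/4}(T^{-3/2})^{1/4}$, Young's
inequality yields
\begin{equation}
Z\le C_1\delta^{3/2}+\tfrac1{12}T^{1/2}b^2\,. \label{M1}
\end{equation}
Second, if $t\le(1+\delta_0)/2$, Markov's inequality shows that a fixed
fraction of $|w|^2$ lies in the compact set above, so $\|\rho w\|\le1-3\eta$
for some $\eta>0$. Otherwise $b\ge c$ and $t\le Cb$. In either case,
\begin{equation}
Z\le(1-3\eta)\delta+C(b+T^{-1})
\le(1-3\eta)\delta+CT^{-1/2}+\tfrac1{12}T^{1/2}b^2\,. \label{M2}
\end{equation}
Use Eq.\ (\ref{M1}) when $C_1\delta^{1/2}\le1-2\eta$, and Eq.\ (\ref{M2})
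otherwise. For large $T$ this gives
\begin{equation}
Z\le\delta\min(C_1\delta^{1/2},1-2\eta)+\tfrac1{12}T^{1/2}b^2\,.
\end{equation}
The minimum is at most $(C_1\delta^{1/2})^{2\gamma}(1-2\eta)^{1-2\gamma}$,
which is at most $(1-\eta)\delta^\gamma$ for small $\gamma$. This proves
Eq.\ (\ref{mourre}).

\begin{thebibliography}{99}
\bibitem{W} R.M. Wald, Phys. Rev. D {\bf 48}, R2377 (1993), gr-qc/9305024.
\bibitem{LW} X.F. Lin and R.M. Wald, Phys. Rev. D {\bf 40}, 3280 (1989);
{\bf 41}, 2444 (1990).
\bibitem{HW} A. Higuchi and R.M. Wald, Phys. Rev. D {\bf 51}, 544 (1995),
gr-qc/9407038.
\bibitem{M} D. Marolf, {\it Observables and a Hilbert space for Bianchi IX},
gr-qc/9409049.
\bibitem{MR} V. Moncrief and M.P. Ryan, Phys. Rev. D {\bf 44}, 2375 (1991).
\bibitem{B} J.H. Bae, {\it Mixmaster revisited: wormhole solutions to the
Bianchi IX Wheeler-DeWitt equation using the Euclidean-signature
semi-classical method}, arXiv:1406.0483.
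\bibitem{Be} D. Berkowitz, {\it Bianchi IX and VIII quantum cosmology with a
cosmological constant, aligned electromagnetic field, and scalar field},
arXiv:2102.02343.
\bibitem{LM} J.L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value
Problems and Applications I} (Springer, Berlin, 1972), Chap.~1.
\bibitem{CH} P. Chmielowski, Class. Quantum Grav. {\bf 11}, 41 (1994).
\bibitem{HK} J.S. Howland, J. Funct. Anal. {\bf 74}, 52 (1987); T. Kato,
{\it ibid}. {\bf 96}, 117 (1991).
\bibitem{GR} Th. Gallay and G. Raugel, J. Differential Equations {\bf 150}, 42
(1998).
\bibitem{Sh} M.A. Shubin, {\it Pseudodifferential Operators and Spectral
Theory} (Springer, Berlin, 1987), Chap.~IV.
\bibitem{BL} Z. Benzaid and D.A. Lutz, Stud. Appl. Math. {\bf 77}, 195 (1987).
\bibitem{AN} S. Agmon and L. Nirenberg, Commun. Pure Appl. Math. {\bf 20}, 207
(1967).
\bibitem{FH} R. Froese and I. Herbst, Commun. Math. Phys. {\bf 87}, 429 (1982).
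\end{thebibliography}
\end{document}
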